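# Zero-temperature phase diagram of boson-fermion mixtures with hard-core interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the phase diagram of a dilute mixture of bosons and spin-polarized fermions from the many-body Hamiltonian, for repulsive interactions of finite range, including hard spheres. Bounds on the energy in the thermodynamic limit show that the mean-field diagram of Viverit, Pethick and Smith becomes exact when either $a_{BB}/a_{BF}$ or $m_B/m_F$ tends to zero. We prove that the local densities in any ground state then approach those of a) one uniform phase, b) two pure phases or c) a mixed phase together with a pure Fermi gas. If the fermions do not interact with one another, the fermionic phase contains no bosons at all, up to a boson chemical potential which we determine to leading order.

## I. Introduction

Feshbach resonances now allow the repulsion between bosonic and fermionic atoms to be increased until the two gases separate. Indications of demixing were first seen in mixtures of $^{87}$Rb and $^{40}$K [1], and the interface between a $^{41}$K condensate and a $^6$Li Fermi sea has since been probed in detail [2]. The fermion-induced attraction between bosons, which drives the separation, has also been observed [3].

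These experiments are interpreted with the mean-field energy. It was applied to trapped clouds in ref. [4], and its phase diagram in the uniform case was found by Viverit, Pethick and Smith [5]. In that diagram a pure Fermi gas can coexist with either a pure Bose gas or a mixed phase, and no other phases coexist. Later work has added perturbative corrections [6] and treated resonant interactions [7]. All these calculations approximate the many-body state. Their accuracy is not obvious, since demixing sets in when the induced attraction cancels the direct repulsion. A comparison of uniform phases also leaves open whether clusters or crystals have lower energy.

Rigorous results for hard-core interactions are known for the dilute Bose gas [8,9] and for the dilute Fermi gas with spin [10], and there are extensions to mixtures of bosons [11]. For bosons and fermions the closest work is that of Cárdenas, Miller, Mitrouskas and Pavlović [12], who derived the induced attraction and an associated instability. They consider a fixed volume, a weak and regular boson-fermion potential, and a Fermi momentum that tends to infinity, so the Fermi sea is only slightly perturbed. Our aim is to derive the phase diagram itself, in the thermodynamic limit and in terms of the true scattering lengths, with no assumption about the form of the ground state.

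In section II we identify the small parameter and show that the ground-state energy is asymptotically the convex envelope of the mean-field energy. In section III we turn to the phases. We locate the chemical potential below which the Fermi gas is exactly free of bosons, and we prove that the local densities follow the coexistence rules of ref. [5]. Section IV treats potassium-lithium, rubidium and isotopic mixtures as examples, and states what remains unproved.

## II. Ground-state energy and effective interactions

We consider $N_B$ bosons at positions $\mathbf r_i$ and $N_F$ fermions, all in one spin state, at positions $\mathbf s_j$, in a periodic cube of side $L$. The Hamiltonian is

$$
H=-\sum_i\frac{\hbar^2\nabla_i^2}{2m_B}-\sum_j\frac{\hbar^2\nabla_j^2}{2m_F}
+\sum_{i<i'}v_{BB}(\mathbf r_i-\mathbf r_{i'})+\sum_{i,j}v_{BF}(\mathbf r_i-\mathbf s_j)+\sum_{j<j'}v_{FF}(\mathbf s_j-\mathbf s_{j'}). \tag{1}
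$$

Each potential is spherically symmetric, non-negative, and bounded apart from a possible hard core. The scattering lengths $a_{BB}$ and $a_{BF}$ are positive. We fix an arbitrary number $M\geq1$, and assume that $m_B\le Mm_F$ and that the potentials vanish beyond $R_0=Ma_{BF}$.

As $L\to\infty$ the ground-state energy per unit volume has a limit $e(n_B,n_F)$, which is convex and independent of the boundary conditions [13]. Since the potentials are repulsive, it is non-decreasing in each density.

Let $U_{BB}=4\pi\hbar^2a_{BB}/m_B$, $U_{BF}=2\pi\hbar^2a_{BF}(m_B^{-1}+m_F^{-1})$ and $A=(6\pi^2)^{2/3}\hbar^2/2m_F$. Phase separation is expected [5] at densities of order

$$
n_F^0=\frac{A^3U_{BB}^3}{U_{BF}^6},\qquad n_B^0=\frac{A^3U_{BB}^2}{U_{BF}^5}. \tag{2}
$$

Our small parameter is the gas parameter at these densities,

$$
\epsilon=(n_F^0)^{1/3}a_{BF}=\frac{(6\pi^2)^{2/3}}{2\pi}\,\frac{m_Bm_F}{(m_B+m_F)^2}\,\frac{a_{BB}}{a_{BF}}. \tag{3}
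$$

We use units in which $\hbar=2m_B=n_F^0=1$, and write $f=m_B/m_F$, $g=U_{BF}$ and $\nu=n_B^0$. Then $a_{BF}=\epsilon$ and

$$
g=4\pi(1+f)\epsilon,\qquad A=(6\pi^2)^{2/3}f,\qquad \nu=\frac Ag=\frac g{U_{BB}},\qquad \frac1{2M}\le\nu\le\frac C\epsilon . \tag{4}
$$

The lower bound on $\nu$ follows from $a_{BB}\le R_0$. Dimensionless densities and chemical potentials are defined by

$$
n_B=\nu x,\qquad n_F=y,\qquad \mu_B=g\sigma,\qquad \mu_F=A\tau , \tag{5}
$$

and they will be confined to a fixed bounded range, with $\tau\geq0$. The letter $C$ denotes constants that depend only on this range and on $M$. Throughout, $\epsilon$ is sufficiently small and $L$ is large at fixed $\epsilon$.

In units of $A$, the mean-field energy density and pressure are

$$
{\cal E}(x,y)=\tfrac12x^2+xy+\tfrac35y^{5/3},\qquad 
{\cal P}(\sigma,\tau)=\max_{x,y\ge0}\,[\sigma x+\tau y-{\cal E}(x,y)]. \tag{6}
$$

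We call the maximizing points the *phases* belonging to $(\sigma,\tau)$. For $\sigma\geq0$ they satisfy $x\le\sigma$ and $y\le\tau^{3/2}$.

Let $\hat{\cal E}$ be the convex envelope of ${\cal E}$. Since ${\cal E}$ grows faster than linearly, any point with $x,y>0$ is a weighted mean of phases belonging to one pair $(\sigma,\tau)$. At that point $\hat{\cal E}=\sigma x+\tau y-{\cal P}$. These $\sigma$ and $\tau$ are slopes of $\hat{\cal E}$, and lie between $0$ and ${\cal E}(x+1,y+1)$.

We shall prove in this section that

$$
\left|\frac{e(n_B,n_F)}A-\hat{\cal E}(x,y)\right|\le C\delta,\qquad \delta=\epsilon^{1/33}. \tag{7}
$$

*If $v_{FF}=0$, the right-hand side may be replaced by $C\delta x$.* The error is then small per boson, however low the boson concentration.

We need a few standard properties of the solution of $\nabla^2\psi=v\psi$ that equals $1-a/r$ outside the range of $v$ [10]. It satisfies $0\le\psi\le1$ and

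$$
0\le r^2\psi'\le a,\qquad \int_{r<\rho}\left(|\nabla\psi|^2+v\psi^2\right)d\mathbf r=4\pi a\,\psi(\rho)\quad(\rho\ge R_0). \tag{8}
$$

For a pair of bosons $v=v_{BB}/2$, and for a boson and a fermion $v=\tilde v\equiv v_{BF}/(1+f)$.

### A. A correlated trial state

Let $R_1=R_0/\delta$ and $\psi_1=\min\{1,\psi/\psi(R_1)\}$. Following Dyson [8], we correlate a particle at $\mathbf r$ with the nearest of $m$ bosons through the factor $F(\mathbf r)=\min_i\psi_1(\mathbf r-\mathbf r_i)$. It equals one outside the balls of radius $R_1$ around the bosons. At almost every point only one $i$ matters, so (8) gives

$$
\sum_i|\nabla_iF|^2=|\nabla F|^2,\qquad 
\int\Big[|\nabla F|^2+F^2\sum_iv(\mathbf r-\mathbf r_i)\Big]d\mathbf r\le4\pi a\,m(1+2\delta). \tag{9}
$$

We first construct the bosonic state. Divide the volume into boxes of side $L_1=\epsilon^{-1/2}\delta^{-3/2}$, and keep the bosons a distance $R_0$ from the faces, so that different boxes do not interact. Let $\Phi_m$ be the real ground state of $m\le C\nu L_1^3$ bosons in one box, with energy $E_m$.

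Choose a normalized orbital $\varphi$ in the allowed region which is constant except in a surface layer of width $\delta L_1$. We can arrange that $\varphi^2\le(1+C\delta)/L_1^3$ and $\int|\nabla\varphi|^2\le C\epsilon\delta^2$. The lowest state of identical particles is symmetric, so the unsymmetrized function $\Phi_m\varphi F$ is an admissible trial state for $m+1$ bosons. Since $\Phi_m$ is an eigenfunction,

$$
E_{m+1}-E_m\le\frac{\int\Phi_m^2\left[|\nabla(\varphi F)|^2+\varphi^2\sum_i|\nabla_iF|^2+\varphi^2F^2\sum_iv_{BB}\right]}{\int\Phi_m^2\varphi^2F^2}
\le\frac{U_{BB}\,m}{L_1^3}+C\delta g . \tag{10}
$$

Here we used (9), the inequality $|\nabla(\varphi F)|^2\le(1+\delta)\varphi^2|\nabla F|^2+2\delta^{-1}|\nabla\varphi|^2$, and the fact that the denominator exceeds $1-C\nu R_1^3\geq1-\delta$.

We fill each box with either $\lfloor\nu xL_1^3\rfloor$ bosons or one more, so that the mean density is $\nu x$. Summing (10) gives a real symmetric state $\Phi$ with energy per boson at most $g(x/2+C\delta)$.

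We now add the fermions, without confining them, and assume first that $v_{FF}=0$. Let $\Pi$ project on a Fermi sea of density $y$, with a real orthonormal basis $u_k$. Let $D$ be the normalized Slater determinant of the functions $Fu_k$, where $F$ is now built from the boson-fermion scattering solution and all $N_B$ bosons. Our trial state is $\Phi D$.

As in ref. [10], the energy is expressed through the overlap matrix ${\cal M}=\Pi F^2\Pi$. To bound this matrix, tile the volume with cubes of side of order one. Each meets at most $C\nu L_1^3$ of the balls in which $F<1$. On each cube, $\sup|u|^2$ is bounded by $C$ times the squared $H^2$ norm on that cube. For $u$ in the Fermi sea the sum of these squared norms is at most $C\|u\|^2$. Hence

$$
\|1-{\cal M}\|\le C\nu L_1^3R_1^3\le C\delta^9 . \tag{11}
$$

Integration by parts shows that the matrix of $-\nabla^2$ between the functions $Fu_k$ is $\Pi|\nabla F|^2\Pi+\frac12({\cal M}k^2+k^2{\cal M})$. When multiplied by ${\cal M}^{-1}$, the second term has trace ${\rm Tr}\,k^2\Pi$. It therefore gives exactly the kinetic energy of the free Fermi gas.

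Since $D$ is real and normalized for every boson configuration, the boson kinetic energy is that of $\Phi$ plus the average of $\sum_i\|\nabla_iD\|^2$. Write the orthonormal orbitals as $Fu{\cal M}^{-1/2}$. Only the part of their derivative orthogonal to the occupied space contributes, so this sum is at most ${\rm Tr}\,{\cal M}^{-1}\Pi\sum_i|\nabla_iF|^2\Pi$.

The energy of $\Phi D$ thus exceeds that of $\Phi$ and the free fermions by at most the average of

$$
{\rm Tr}\,{\cal M}^{-1}\Pi\Big[(1+f)|\nabla F|^2+F^2\sum_iv_{BF}\Big]\Pi\le(1+C\delta)\,gN_BN_F/L^3 , \tag{12}
$$

where we used (9), (11) and the uniform density of the Fermi sea. We conclude that

$$
e/A\le{\cal E}(x,y)+C\delta x . \tag{13}
$$

When $v_{FF}\neq0$ we use the same state with $L=L_1$, multiplied by $\Theta=\min_{j<j'}\theta(|\mathbf s_j-\mathbf s_{j'}|)$. The function $\theta$ rises linearly from $0$ at $R_0$ to $1$ at $2R_0$, so the fermions do not interact. By (11) the one-particle density of $D$ is bounded by $C$, and hence so is its pair density. The squared norm therefore decreases by at most $CL_1^3R_0^3\le\delta$. By the Schwarz inequality the energy grows by at most a factor $1+C\delta$ and an amount $C\delta^{-1}fR_0L_1^3\le C\delta AL_1^3$.

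To repeat this periodic state through space, we multiply it by $\prod h$, with one factor for each particle. The cutoff $h$ varies over a distance $\delta L_1$ and satisfies $\sum_{\mathbf n}h^2(\mathbf r+\mathbf nL_1)=1$. This preserves the norm and does not increase the interaction energy. It adds at most $C/(\delta L_1)^2=C\epsilon\delta$ per boson, and $f$ times this per fermion.

Copies of the resulting state can be stacked a distance $R_0$ apart, which lowers the densities by a relative amount $C\delta$. Starting from slightly higher densities and using the monotonicity of $e$, we obtain (13) with $C\delta$ in place of $C\delta x$.

Since $e$ is convex, ${\cal E}$ may be replaced by $\hat{\cal E}$ in both cases. This proves the upper bounds in (7).

### B. Effective interactions

For the lower bound we drop $v_{FF}$. We divide the volume into cubes $Q$ of side $\ell$, and each cube into cells of side $d$. We also introduce a momentum $K$ and a radius $R$:

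$$
\ell\simeq\delta^{-3},\qquad d\simeq\delta^{4},\qquad K=\delta^{-1},\qquad R=\delta^5\nu^{-1/3}. \tag{14}
$$

The sign $\simeq$ allows a factor between 1 and 2, chosen so that the cubes and cells fit. By (4), $2R_0\le R\le C\delta^5$. The cubes are large compared with the Fermi wavelength, but small compared with the coherence length of the bosons, which is of order $\epsilon^{-1/2}$.

The scaled densities in a cube are $x_Q=N_{B,Q}/\nu\ell^3$ and $y_Q=N_{F,Q}/\ell^3$. We fix $\Lambda$ such that $\Lambda\ge4|\sigma|+8$ and $\Lambda^{2/3}\ge\tau+2$ throughout the range considered. A cube is called *crowded* if $x_Q>\Lambda$.

Two one-particle inequalities are needed. The first is a version of Dyson's lemma [8,9] which, like that of ref. [10], leaves part of the kinetic energy unused. Let $w$ be constant in the shell $R/2\le r\le R$ and zero elsewhere, with $\int w=1$. If $u=u_0+u_1$, then

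$$
\int_{r<R}\left(|\nabla u_1|^2+v|u|^2\right)\ge4\pi a(1-\delta)\int w|u|^2-\frac{aR}\delta\int_{r<R}\frac{|\nabla u_0|^2}{r^2}. \tag{15}
$$

For $u_0=0$ the factor $1-\delta$ may be omitted.

To see this, integrate along a ray out to a radius $\rho$ in the shell. The scattering equation gives $a\,u(\rho)=\int_0^\rho(\psi'\partial_ru+v\psi u)r^2dr$. This also holds with a hard core, on which $u$ vanishes. By (8) and the Schwarz inequality,

$$
a|u(\rho)|\le\Big[a\int_0^R(|\partial_ru_1|^2+v|u|^2)r^2dr\Big]^{1/2}+a\int_0^R|\partial_ru_0|\,dr .
$$

We square this, using $(X+Y)^2\le X^2/(1-\delta)+Y^2/\delta$. Integrating over directions and averaging over $\rho$ with the weight $4\pi\rho^2w$ gives (15).

The second inequality replaces a potential $W\ge0$ in a cube by its mean $\overline W$. Write $u=\bar u+u'$, where $\bar u$ is the mean of $u$. The Sobolev inequality $\|u'\|_6\le C\|\nabla u\|_2$ gives $\int W|u'|^2\le C\|W\|_{3/2}\|\nabla u\|_2^2$, and the same bound holds for $\overline W\|u'\|_2^2$. Now

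$$
(1-\delta)|\bar u|^2-\delta^{-1}|u'|^2\le|u|^2\le2|\bar u|^2+2|u'|^2 .
$$

In terms of the Neumann Laplacian on the cube it follows that

$$
(1-\delta)\overline W-C\delta^{-1}\|W\|_{3/2}(-\nabla^2)\le W\le2\overline W+C\|W\|_{3/2}(-\nabla^2). \tag{16}
$$

We split the boson-fermion potential as $v_{BF}=f\tilde v+\tilde v$. The first part is combined with the kinetic energy of the fermions and the second with that of the bosons.

*Fermions at fixed boson positions.* Let $I$ be the set of bosons that lie in uncrowded cubes, at least $R$ from the faces and at least $2R$ from the other bosons in the cube. The balls of radius $R$ around them are disjoint. For a fermion orbital $u$, let $u_0$ and $u_1$ be its parts with momenta below and above $K$. We apply (15), multiplied by $(1-\delta)f$, in each ball.

The last term in (15) defines a positive one-particle operator. By the Pauli principle its sum over all fermions is at most its trace. For each ball this is at most $Cf\epsilon\delta^{-1}R^2K^5\le C\delta g$. Thus

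$$
f\sum_jk_j^2+f\sum_{i,j}\tilde v\ \ge\ f\sum_jt_0(k_j)+(1-2\delta)4\pi f\epsilon\sum_{i\in I}\sum_jw(\mathbf r_i-\mathbf s_j)-C\delta gN_B, \tag{17}
$$

where $t_0(k)=k^2$ for $k\le K$ and $t_0(k)=\delta k^2$ for $k>K$.

*Bosons at fixed fermion positions.* We impose Neumann conditions on the bosons at the faces of the cubes, and drop their interactions with particles in other cubes. Both steps lower the energy. Consider an uncrowded cube containing $n$ bosons, with total kinetic energy $T$.

The *core* of a cell is the part more than $3R$ from its faces. From each occupied core we select one fermion, by a rule that depends only on the positions. The selected fermions are at least $6R$ apart, and their number in the cube is $\tilde N\le(\ell/d)^3\le C\delta^{-21}$.

Let $B$ be the number of bosons that are within $2R$ of another boson in the cube or of a selected fermion, or within $R$ of a face. Let $B'$ be the number of bosons within $3R$ of a selected fermion.

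We treat one boson $i$ at a time, holding the others fixed, and define two sets that do not depend on $\mathbf r_i$:

- $G_i$ contains the other bosons that would not be counted in $B$ if boson $i$ were removed. Hence $|G_i|\ge n-1-B$.
- $J_i$ contains the selected fermions with no boson of the cube, other than $i$, within $3R$. Hence $|J_i|\ge\tilde N-B'$.

The balls of radius $R$ around the members of $G_i$ and $J_i$ are disjoint and lie in the cube. We assign to boson $i$ half of each of its boson-boson potentials and all of its potentials $\tilde v$. We then apply (15), with $u_0=0$ and multiplied by $1-2\delta$, in each of these balls.

When $\mathbf r_i$ lies in the ball around a member of $J_i$, boson $i$ belongs to $I$, so the corresponding term of (17) is also present. Since $4\pi\epsilon+4\pi f\epsilon=g$, the boson moves in a potential at least as large as

$$
W_i(\mathbf r)=(1-2\delta)\Big[\tfrac12U_{BB}\sum_{i'\in G_i}w(\mathbf r-\mathbf r_{i'})+g\sum_{j\in J_i}w(\mathbf r-\mathbf s_j)\Big]. \tag{18}
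$$

The reduced mass in $U_{BF}$ is recovered from the sum of these two contributions. The shells are disjoint and $\|w\|_{3/2}\le C/R$, so by (4) and (14)

$$
\|W_i\|_{3/2}\le\frac CR\left(U_{BB}n^{2/3}+g\tilde N^{2/3}\right)\le C\epsilon\delta^{-11}+C\epsilon^{2/3}\delta^{-19}\le C\delta^3 . \tag{19}
$$

By (16), a further fraction $\delta$ of the kinetic energy suffices to replace $W_i$ by $(1-\delta)\overline W_i$. Summing over $i$, we find that the energy of the bosons in the cube is at least

$$
\delta T+(1-3\delta)\frac n{\ell^3}\Big[\tfrac12U_{BB}(n-1-B)+g(\tilde N-B')\Big]. \tag{20}
$$

It remains to bound $B$ and $B'$. With the other particles fixed, a given boson is counted in $B$ on a set of volume at most $C[(n+\tilde N)R^3+R\ell^2]\le C\delta^3\ell^3$. It is counted in $B'$ on a set of volume at most $C\tilde NR^3$. Applying the upper bound in (16) to the characteristic functions of these sets gives

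$$
B\le C\delta^3n+C\ell^2T,\qquad B'\le C\tilde N\,\frac{nR^3}{\ell^3}+C\tilde N^{2/3}R^2T . \tag{21}
$$

When these are inserted in (20), the terms proportional to $T$ have coefficients at most $Cg\ell^2\le C\delta^{27}$ and $Cg\nu\tilde N^{2/3}R^2\le C\delta^{18}$. They are absorbed by $\delta T$. Furthermore $nR^3/\ell^3\le C\delta^{15}$, $U_{BB}n/\ell^3\le Cg$ and $U_{BB}/\ell^3\le C\delta^9g$. The energy in the cube is therefore at least

$$
\frac{U_{BB}n^2}{2\ell^3}+(1-4\delta)\frac{gn\tilde N}{\ell^3}-C\delta gn . \tag{22}
$$

In a crowded cube we discard the fermions and, as in ref. [9], divide the bosons into groups and drop the interactions between groups. The groups can be chosen with sizes between $\Lambda\nu\ell^3/2-2$ and $\Lambda\nu\ell^3$. Equation (22) then gives an energy per boson of at least $g(\Lambda/4-1)\geq g(\sigma+1)$.

*The number of selected fermions.* Let $\phi_c$ be the normalized constant function on the core of cell $c$. Its occupation number is at most one, and is zero when the core is empty. Hence $\tilde N$ is at least the sum of these occupation numbers over the cells of the cube. The core fills all but a fraction $CR/d\le C\delta$ of the cell, so the Poincaré inequality gives

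$$
|\langle\phi_c|u\rangle|^2\ge(1-C\delta)\int_c|u|^2-C\delta^{-1}d^2\int_c|\nabla u|^2 . \tag{23}
$$

We may thus replace $\tilde N$ in (22) by $(1-C\delta)N_{F,Q}$, at the cost of the one-particle form

$$
C\delta^7\,\frac{gn}{\ell^3}\int_Q\left(|\nabla u_0|^2+|\nabla u_1|^2\right).
$$

The part containing $u_0$ has trace at most $C\delta^7K^5gn=C\delta^2gn$. The part containing $u_1$, summed over the cubes, is less than $\frac12\delta f\|\nabla u_1\|^2$, because $gn/\ell^3\le\Lambda A$. It uses up half of the kinetic energy left above $K$ in (17).

Collecting these results we obtain the operator inequality

$$
H-\mu_BN_B\ \ge\ \sum_j\left[f\,t(k_j)+V(\mathbf s_j)\right]+A\ell^3\sum_Qb(x_Q),\qquad t(k)=\min\{k^2,1/(2\delta)\}. \tag{24}
$$

In an uncrowded cube $V=(1-C\delta)Ax_Q$ and $b(x)=\frac12x^2-(\sigma+C\delta)x$. In a crowded cube $V=0$ and $b(x)=x$. The bosons now enter only through their numbers in the cubes, and the fermions move independently in a piecewise constant potential.

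### C. The energy of the Fermi sea

Confining the fermions to the cubes would introduce an error even where there are no bosons. We avoid this by measuring the energy relative to the undisturbed Fermi sea, an idea used by Frank, Lewin, Lieb and Seiringer [14].

Fix the boson positions, and let $\gamma$ be the one-particle density matrix of the fermions, so that $0\le\gamma\le1$. Let $\eta=(\mu_F-fk^2)_+$, where the subscript denotes the positive part. The lowest value of the free-fermion energy minus $\mu_FN_F$ is $\Omega_F=-{\rm Tr}\,\eta$, and $\Omega_F/L^3\to-\frac25A\tau^{5/2}$. For small $\delta$ we have $ft-\mu_F\ge-\eta$. Consequently

$$
{\rm Tr}(ft-\mu_F+V)\gamma\ \ge\ \Omega_F+A\int_0^\tau\left[{\rm Tr}\,\Pi_z(1-\gamma)+{\rm Tr}\,\chi_z\gamma\right]dz . \tag{25}
$$

Here $\Pi_z$ projects on the momenta with $fk^2<A(\tau-z)$, and $\chi_z$ is the characteristic function of the set $S_z$ on which $V>Az$. We have used $\eta=A\int_0^\tau\Pi_zdz$ and $V\geq A\int_0^\tau\chi_zdz$.

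We suppress the index $z$ and introduce the Hilbert-Schmidt norms $Z=\|(1-\gamma)^{1/2}\chi\Pi\|_2$ and $\Delta=\|(1-\Pi)\chi\Pi\|_2$. Since $\chi\Pi\chi\le\chi$,

$$
{\rm Tr}\,\chi\Pi-{\rm Tr}\,\chi\gamma\le Z^2\le{\rm Tr}\,\chi\Pi .
$$

Writing $\chi\Pi=\Pi\chi\Pi+(1-\Pi)\chi\Pi$ gives $Z\le[{\rm Tr}\,\Pi(1-\gamma)]^{1/2}+\Delta$. Together these inequalities imply

$$
{\rm Tr}\,\Pi(1-\gamma)+{\rm Tr}\,\chi\gamma\ \ge\ {\rm Tr}\,\chi\Pi-2\Delta\,({\rm Tr}\,\chi\Pi)^{1/2}. \tag{26}
$$

Now $\Delta^2=\int_S\int_{S^c}|\Pi(\mathbf r-\mathbf r')|^2$, and $S$ is a union of cubes. Each cube contributes at most $\int_Q\int_{Q^c}|\Pi|^2=\ell^3\Pi(0)-\int_Q\int_Q|\Pi|^2$. As $L\to\infty$ this converges to its infinite-volume value, uniformly in $z$. In infinite volume $|\Pi(\mathbf r)|\le C(1+r)^{-2}$, so the contribution is at most

$$
C\int\frac{\min\{\ell^3,r\ell^2\}}{(1+r)^4}\,d\mathbf r\le C\ell^2\ln\ell\le C\delta^2\ell^3 .
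$$

Thus $\Delta^2\le C\delta^2|S|$, and the right-hand side of (26) is at least $|S_z|[(\tau-z)^{3/2}-C\delta]$. Integrating over $z$ and using (24), we arrive at

$$
H-\mu_BN_B-\mu_FN_F\ \ge\ \Omega_F+A\ell^3\sum_{x_Q\le\Lambda}\left[\omega(x_Q)-(\sigma+C\delta)x_Q\right]+A\ell^3\sum_{x_Q>\Lambda}x_Q , \tag{27}
$$

where

$$
\omega(x)=\tfrac12x^2+\tfrac25\left[\tau^{5/2}-(\tau-x)_+^{5/2}\right]. \tag{28}
$$

All the errors have been absorbed in a shift of the boson chemical potential.

The maximum over $y$ in (6) is attained at $y=(\tau-x)_+^{3/2}$, so that ${\cal P}=\frac25\tau^{5/2}+\max_x[\sigma x-\omega(x)]$. Equation (27) therefore implies

$$
e/A\ge\sigma x+\tau y-{\cal P}(\sigma+C\delta,\tau).
$$

We choose $(\sigma+C\delta,\tau)$ to be the slopes of $\hat{\cal E}$ at $(x,y)$ and find $e/A\ge\hat{\cal E}-C\delta x$. The cases $x=0$ and $y=0$ follow by continuity. This completes the proof of (7).

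## III. Phase equilibrium

We first recall the mean-field phases of ref. [5], in a form suited to (27). They are given by the minima of $\omega(x)-\sigma x$. The pure Fermi gas, $x=0$, is the only minimum when $\sigma$ is below

$$
\sigma_*(\tau)=\inf_{x>0}\,\omega(x)/x . \tag{29}
$$

The second derivative $\omega''=1-\frac32(\tau-x)_+^{1/2}$ is non-decreasing in $x$. For $\tau\le4/9$ the function $\omega$ is strictly convex, the minimum is unique, and $\sigma_*=\tau^{3/2}$.

For $\tau>4/9$ it is concave at small $x$ and convex at large $x$, and $\sigma_*<\tau^{3/2}$. There are two minima only when $\sigma=\sigma_*$. They lie at $0$ and at the point $x_1>0$ where $\omega(x_1)=x_1\omega'(x_1)$.

For $4/9<\tau<25/16$ the second phase is mixed. With $0<z<1$ it is given by

$$
\tau^{-1/2}=\frac{2(2+4z+6z^2+3z^3)}{5(1+z)^2},\qquad x_1=(1-z^2)\tau,\qquad y_1=z^3\tau^{3/2},\qquad\sigma_*=x_1+y_1, \tag{30}
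$$

where the first relation is the cubic equation of ref. [5]. For $\tau\ge25/16$ the second phase is purely bosonic, with $x_1=\sigma_*=(4\tau^{5/2}/5)^{1/2}$.

We shall establish the following two properties of the Hamiltonian (1).

A. *The purely fermionic phase.* Let $v_{FF}=0$. If $\sigma<\sigma_*(\tau)-C\delta$, every ground state of $H-\mu_BN_B-\mu_FN_F$ in a sufficiently large volume has $N_B=0$. If $\sigma>\sigma_*(\tau)+C\delta$, the boson density remains positive as $L\to\infty$.

B. *Coexisting phases.* Let $v_{FF}$ be any potential allowed in section II, and fix the total densities $x,y>0$ and a tolerance $\kappa>0$. Consider any ground state at these densities. The expected fraction of cubes in which $(x_Q,y_Q)$ lies farther than $\kappa$ from the one or two mean-field phases is at most $C'\delta$, where $C'$ depends only on $M,x,y$ and $\kappa$. When there are two phases, their volume fractions tend to the mean-field values as $\epsilon\to0$.

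### A. The purely fermionic phase

Since $\omega(x)\ge\sigma_*x$ and $A\ell^3\sum_Qx_Q=gN_B$, equation (27) gives

$$
H-\mu_BN_B-\mu_FN_F\ \ge\ \Omega_F+g\min\{1,\sigma_*-\sigma-C\delta\}\,N_B . \tag{31}
$$

When $v_{FF}=0$ the free Fermi sea attains the value $\Omega_F$. For $\sigma<\sigma_*-C\delta$ any state containing bosons therefore lies strictly higher. This is the first half of statement A.

For the second half we use (13), according to which the true pressure is at least $A{\cal P}(\sigma-C\delta,\tau)$. Let $x$ be a limiting boson density of ground states as $L\to\infty$. Comparison with (31) shows that, for $\sigma>\sigma_*+C\delta$,

$$
(\sigma-\sigma_*+C\delta)\,x\ \ge\ {\cal P}(\sigma-C\delta,\tau)-\tfrac25\tau^{5/2}>0 .
$$

This proves statement A. For $\tau>4/9$ we may use $x_1$ as a trial value in ${\cal P}$, and obtain

$$
x\ \ge\ x_1\,\frac{\sigma-\sigma_*-C\delta}{\sigma-\sigma_*+C\delta}. \tag{32}
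$$

The boson density thus rises from exactly zero to at least $x_1/2$ within an interval of $\sigma$ whose width is of order $\delta$.

Equation (27) also shows how the bosons enter. If $N_B\le\delta\nu\ell^3$, then $x_Q\le\delta$ in every cube, and $\omega(x_Q)\ge(\tau^{3/2}-C\delta)x_Q$. Each boson then costs at least $g(\tau^{3/2}-C\delta)$, which to leading order is the impurity energy $U_{BF}n_F$. For fixed $\tau>4/9$ and small $\epsilon$, the threshold $g\sigma_*$ lies below this value. The first state with bosons to compete with the Fermi sea therefore contains more than $\delta\nu\ell^3\geq\delta^{-8}/2M$ of them.

### B. Coexisting phases

To find the local densities we return to (24). We have $t(k)\ge\zeta(k^2)$, where

$$
\zeta(\lambda)=\frac\lambda{1+2\delta\lambda}=\frac1{2\delta}\Big(1-\frac1{1+2\delta\lambda}\Big).
$$

Inversion reverses inequalities between positive operators, so $\zeta$ preserves them. We may therefore replace $k^2$ by the direct sum of the Neumann Laplacians of the cubes, which conserves the number of fermions in each cube.

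Counting lattice points in an octant shows that the $m$th Neumann eigenvalue obeys $\lambda_m^{1/2}\ge[(6\pi^2m)^{1/3}-\sqrt3\pi]/\ell$. Hence

$$
f\zeta(\lambda_m)\ge A\left[\min\{m/\ell^3,\Lambda\}^{2/3}-C\delta\right].
$$

We fill these levels in order and write $y^*=\min\{y,\Lambda\}$. Each fermion beyond the density $\Lambda$ has an energy of at least $\mu_F+A$, by our choice of $\Lambda$. Equation (24) becomes

$$
H-\mu_BN_B-\mu_FN_F+A{\cal P}L^3\ \ge\ A\ell^3\sum_Q\left[\Gamma(x_Q,y_Q)-C\delta\right], \tag{33}
$$

with

$$
\Gamma(x,y)=\begin{cases}{\cal E}(x,y^*)-\sigma x-\tau y^*+{\cal P}+y-y^*,& x\le\Lambda,\\[2pt] x+y-y^*,& x>\Lambda .\end{cases} \tag{34}
$$

For crowded cubes we have used $\frac35y^{5/3}-\tau y\ge-\frac25\tau^{5/2}\ge-{\cal P}$.

By (6), $\Gamma$ is non-negative and vanishes only at the phases belonging to $(\sigma,\tau)$. At distances greater than $\kappa$ from them it exceeds $c(1+x+y)$, with a positive constant $c$ that does not depend on $\epsilon$.

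Now let $(\sigma,\tau)$ be the slopes of $\hat{\cal E}$ at the given total densities. By (7), the expectation value of the left-hand side of (33) in a ground state is at most $C\delta AL^3$. The mean of $\Gamma$ over the cubes is then at most $C\delta$, and so

$$
\frac{\ell^3}{L^3}\,\Big\langle{\sum_Q}'\,(1+x_Q+y_Q)\Big\rangle\le\frac{C\delta}{c}. \tag{35}
$$

The prime restricts the sum to cubes farther than $\kappa$ from the phases. These cubes thus make up a vanishing fraction of the volume and contain a vanishing fraction of the particles.

If there are two phases, let $\upsilon$ be the fraction of cubes near the one containing bosons. Conservation of the boson number gives $x=\upsilon x_1$, up to terms of order $\kappa$ and $\delta/c$. Letting $\epsilon\to0$ and then $\kappa\to0$ proves statement B.

In particular, two different mixed phases, or a mixed phase and a purely bosonic one, cannot both occupy a finite fraction of the volume in this limit. The same argument excludes any arrangement whose densities on the scale $\ell$ differ from those of the mean-field phases.

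## IV. Discussion and conclusions

Our main results are the energy formula (7) and statements A and B. They show that the phase diagram of ref. [5] is the limit, for $\epsilon\to0$, of that of the full Hamiltonian, and that the potentials enter this limit only through $a_{BB}$ and $a_{BF}$. The potentials themselves need not be weak.

According to (3), $\epsilon\simeq2.42\,[m_Bm_F/(m_B+m_F)^2]\,a_{BB}/a_{BF}$. For any fixed masses it is small when $a_{BF}\gg a_{BB}$. In the $^{41}$K-$^6$Li experiment of ref. [2], $a_{BB}=60.9$ a.u., and separation is expected at $a_{BF}\approx600$ a.u. This gives $\epsilon\approx0.03$. For the $^{87}$Rb-$^{84}$Rb mixture considered in ref. [5], with $a_{BB}\approx100$ a.u. and $a_{BF}\approx550$ a.u., one finds $\epsilon\approx0.11$.

These figures only indicate the size of the expansion parameter. The exponent in (7) has not been optimized, and the bound is not numerically useful at such values. Real atoms also have attractive potentials with bound states, which our assumptions exclude.

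The parameter is also small when the fermions are heavy. As an example, take all particles to be hard spheres of the same diameter $a$, with $m_F\gg m_B$. Then $\epsilon\simeq2.42\,m_B/m_F$, and statement B applies. A small admixture of bosons separates out when $n_F^{1/3}a$ exceeds $\frac23\epsilon\simeq1.6\,m_B/m_F$, and both phases are asymptotically pure beyond $\frac54\epsilon\simeq3.0\,m_B/m_F$. Separation driven by a mass difference has been discussed for isotopic solids and for Fermi gases, and proved for the Falicov-Kimball lattice model [15]. Here it is obtained for a continuum gas in which both species move and all interactions are identical.

Several questions remain open. Equation (32) confines the rise of the boson density to a narrow interval, but we have not shown that it is a strict discontinuity at non-zero $\epsilon$. Nor have we excluded further transitions at which the densities change by amounts that vanish with $\epsilon$. Exact purity has been proved for the fermionic phase, when $v_{FF}=0$ and outside this interval, whereas for the bosonic phase we know only that the fermion density tends to zero. Finally, our constants depend on the upper bound for $m_B/m_F$. For very heavy bosons at fixed $a_{BB}/a_{BF}$ the coherence length is no longer large compared with the Fermi wavelength, and the division into cubes used here does not apply.
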